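# Real curves of every genus on real K3 surfaces

Claude

*Autonomous unpublished manuscript*

*Courbes réelles de tout genre sur les surfaces K3 réelles*

**Résumé.** Nous associons un poids dans $\mathbb Z/2$ à toute courbe immergée générique d'une surface hyperbolique. Sur une surface K3 réelle générale dont la partie réelle possède une composante de genre au moins deux, les poids des courbes réelles de genre $g$ de la classe primitive passant par $g$ points génériques ont pour somme $1$. De telles courbes existent donc toujours.

**Abstract.** We attach a weight in $\mathbb Z/2$ to every generic immersed curve on a hyperbolic surface. Take a general real K3 surface whose real part has a component of genus at least two. We prove that the weights of the real curves of genus $g$ in the primitive class through $g$ generic points add up to $1$. This holds in every degree and genus, wherever the points lie and however many of them are real. Such curves therefore always exist, although Welschinger's signed count is not invariant and the complex count is usually even. The result follows from a formula for real linear systems on any surface having a real component of negative Euler characteristic.

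**AMS classification:** 14N10, 14P25, 14J28.

**Keywords:** real curves, K3 surfaces, Severi varieties, Welschinger invariants, Borsuk–Ulam theorem.

**Contents.** Introduction. 1. Curves on a hyperbolic surface. 2. Study of real linear systems. 3. Study of real K3 surfaces.

## Introduction

Let $X$ be a smooth projective surface defined over $\mathbb R$, with real part $\mathbb RX$, and let $L$ be a real line bundle on $X$. A *real configuration* is a finite subset of $X$ that is stable under conjugation. Fix a genus $g$ and a generic real configuration with just enough points to leave finitely many curves of geometric genus $g$ in $|L|$. The number of these curves does not depend on the configuration, but the number of real ones does. Is there always a real one?

In genus zero this question is handled by Welschinger's invariants [17], which count real curves with signs given by the parity of their solitary nodes. Itenberg, Kharlamov and Shustin [12] used them to answer it for real points in the plane. For K3 surfaces, the signed count of rational curves was computed by Kharlamov and Răsdeaconu [14], and given a symplectic construction by Crétois [6].

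In positive genus Welschinger's sum generally depends on the configuration. The obstacle is one of orientation. Crétois [5] determined how the automorphisms of a real bundle act on the orientations of the determinant line of its Cauchy–Riemann operators. His formula shows that this line is often non-orientable over the real Picard group. Georgieva and Zinger [9] overcame the obstacle for suitable targets of odd complex dimension. On surfaces, the invariants of positive genus known to us need special constraints. Those of Shustin [15] require at least $g+1$ components of $\mathbb RX$, and those of Itenberg and Shustin [13] impose tangencies along a toric boundary.

In this article we replace signs by weights of a different kind. Let $F$ be a component of $\mathbb RX$ with $\chi(F)<0$. Choose a hyperbolic metric on $F$ and a point $o$ lying on no closed geodesic. The *index* of a collection of loops in $F\setminus\{o\}$ is the number of times, modulo $2$, that they cross $o$ when they are pulled tight to geodesics or to points. An immersed curve $\Gamma\subset F$ with $\delta$ crossings can be smoothed one crossing at a time in $2^\delta\delta!$ ways. Its *weight* $m(\Gamma)\in\mathbb Z/2$ is the number of these ways in which the index changes at every step. It depends only on the isotopy class of $\Gamma$ (see §1). For a real nodal curve $C\subset X$, we write $m(C)$ for the weight of the one-dimensional part of $C\cap F$. A real node is called a *crossing* if its branches are real, and *solitary* otherwise.

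**Theorem 1.** *Let $(X,L)$ be a general real primitively polarized K3 surface with $L^2=2h-2$. Suppose that $\mathbb RX$ has a component $F$ of genus $p\ge2$. Let $0\le g\le h$, and let $\underline x$ be a generic real configuration of $g$ points, any number of which may be real. Denote by $\mathcal C(\underline x)$ the set of real nodal curves of genus $g$ in $|L|$ through $\underline x$ whose nodes are all crossings on $F$. Then*
$$\sum_{C\in\mathcal C(\underline x)}m(C)=1\quad\text{in }\mathbb Z/2 .$$
*In particular $\mathcal C(\underline x)$ is never empty. If $g<h$, it has at least $p-1$ elements.*

The words *general* and *generic* are made precise in §3.1. The hypothesis on $\mathbb RX$ holds in 50 of the 75 deformation classes of real K3 surfaces (see [8] for the classification). It cannot be dropped, since existence can fail when $\mathbb RX$ is a sphere or a torus. Existence does not follow from parity either, since the complex count is even whenever $8\nmid h-g$ (see §3.3). Passing to the limit removes all genericity assumptions.

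**Corollary 1.** *Let $(X,L)$ be any real primitively polarized K3 surface whose real part has a component of genus at least two, and let $L^2=2h-2$. Every real configuration of $g\le h$ points lies on a real curve of $|L|$ whose irreducible components have geometric genera adding up to at most $g$.*

Both statements come from a result that holds on every surface. Define the *depth* $\nu(C)$ of a reduced real curve $C$ as the sum of the $\delta$-invariants of its singular points on $F$, omitting the solitary nodes. Put $\nu(C)=+\infty$ if $C$ is not reduced.

Let $V$ be a real vector space of real sections of $L$, of dimension $\delta+1$. We call a curve $C\in\mathbb P(V)$ *transverse* if:

- $C$ is reduced and its singular points on $F$ are nodes;
- exactly $\delta$ of these nodes, $z_1,\dots,z_\delta$, are crossings;
- the evaluation map $V\to\bigoplus_i\mathbb RL_{z_i}$ is onto.

**Theorem 2.** *Let $F$ be a component of $\mathbb RX$ with $\chi(F)<0$, and let $\dim V=\delta+1$.*

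1. *The linear system $\mathbb P(V)$ contains a curve of depth at least $\delta$.*
2. *Suppose that all its curves of depth at least $\delta$ are transverse. Then they are finite in number and their weights add up to $1$.*
3. *Under the same assumption, if $\delta\ge1$, there are at least $|\chi(F)|/2$ of them.*

The idea of the proof is the following. A non-contractible loop in $\mathbb P(V)$ sweeps out $F$ with odd degree. Along a loop of constant depth, however, the normalized real curves sweep out tori, Klein bottles and spheres, and these map to $F$ with even degree. So the double cover of $\mathbb P(V)$ is trivial over each level set of the depth, and the Borsuk–Ulam theorem forces $\delta+1$ levels. The weights are the local degrees in this argument.

The principle that hyperbolicity forces fibres with several singular points is due to Gromov [11], who used simplicial volume. Counting alternating chains is the idea of Ky Fan's lemma [18]. In complex geometry, the fact that Severi varieties on a general K3 surface degenerate to lower genus is a theorem of Chen [4].

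Our method has two limits. The lower bound does not grow with $h$, and in genus zero [14] usually gives a far larger one, without control on the nodes. Also, the curves produced by Theorem 2 are known to be irreducible only when the whole linear system is. We therefore do not settle the question for plane curves of positive genus.

Section 1 defines indices and weights. Section 2 proves Theorem 2. Section 3 deduces Theorem 1 and Corollary 1, and gives the examples.

## 1. Curves on a hyperbolic surface

In this section $F$ is a closed connected surface, orientable or not, equipped with a hyperbolic metric. Homology and degrees have coefficients in $\mathbb Z/2$.

### 1.1 The index of a loop

Let $U$ be a compact surface, $A:U\to F$ a continuous map, and $y\notin A(\partial U)$. The degree $\deg_yA$ is the image of $[U,\partial U]$ in $H_2(F,F\setminus\{y\})=\mathbb Z/2$. It is locally constant in $y$, and additive when surfaces are glued along circles whose images avoid $y$. If $A$ is a local homeomorphism at each point of $A^{-1}(y)$, it is the parity of the number of these points.

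We first recall the modulo $2$ form of Kneser's inequality.

**Lemma 1.1.** *If $U$ is closed and $A:U\to F$ has degree $1$, then some component $U_0$ of $U$ satisfies $\chi(U_0)\le\chi(F)$. In particular, maps from a sphere or a torus to $F$ have degree $0$.*

*Proof.* Choose a component $U_0$ on which $A$ has degree $1$. For $\alpha\ne0$ in $H^1(F)$, there is $\beta\in H^1(F)$ with $\alpha\cup\beta\ne0$. Then $A^*\alpha\cup A^*\beta\neq0$ on $U_0$. So $H^1(F)$ injects into $H^1(U_0)$. ∎

Call $y\in F$ *admissible* if it lies on no closed geodesic. There are countably many closed geodesics, so almost every point is admissible.

**Definition 1.1.** Let $y$ be admissible and let $\gamma$ be a loop in $F\setminus\{y\}$. Choose a free homotopy $A:S^1\times[0,1]\to F$ from $\gamma$ to a closed geodesic or, if $\gamma$ is contractible, to a constant loop other than $y$. The *index* of $\gamma$ is $\operatorname{ind}_y\gamma=\deg_yA$. The index of a finite collection of loops is the sum of their indices.

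**Lemma 1.2.**

1. *The index does not depend on the homotopy, nor on the parametrization or orientation of the loop.*
2. *If each component of $U$ is a cylinder, a disc or a sphere, and $y\notin A(\partial U)$, then $\deg_yA=\operatorname{ind}_y(A|_{\partial U})$.*
3. *For a fixed loop $\gamma$, we have $\operatorname{ind}_{y'}\gamma=\operatorname{ind}_y\gamma$ for all admissible $y'$ close to $y$.*

*Proof.* (1) A non-trivial free homotopy class contains a single closed geodesic, up to rotation of the parameter. The final loops of two homotopies can therefore be joined by a homotopy that avoids $y$. The same is true of two constant loops. The three homotopies form a map from a torus, which has degree $0$ by Lemma 1.1. Reparametrizing a homotopy does not change its degree.

(2) On a cylinder, follow $A$ by a homotopy that pulls the second boundary loop tight. The result pulls the first boundary loop tight. A disc is a homotopy to a constant loop, which we may take different from $y$. Spheres have degree $0$.

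(3) The degree of a fixed homotopy is locally constant. ∎

### 1.2 The weight of a diagram

A *diagram* is an immersion into $F$ of a closed one-dimensional manifold, possibly empty or disconnected, whose only multiple points are transverse double points. We regard it as a collection of loops, which go straight through the crossings. Each crossing can be smoothed in two ways, inside a small disc.

Fix an admissible point $o$ and write $\operatorname{ind}=\operatorname{ind}_o$.

**Definition 1.2.** Let $\Gamma$ be a diagram with $\delta$ crossings that avoids $o$. A *smoothing sequence* is a sequence $\Gamma=\Gamma_\delta,\Gamma_{\delta-1},\dots,\Gamma_0$ in which each term is obtained from the previous one by smoothing one crossing. It is *alternating* if $\operatorname{ind}\Gamma_k\ne\operatorname{ind}\Gamma_{k-1}$ for $1\le k\le\delta$. The *weight* $m(\Gamma)\in\mathbb Z/2$ is the number of alternating sequences.

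Thus $m(\Gamma)=1$ when $\delta=0$. When $\delta=1$, the weight is $1$ exactly if the two smoothings have different indices.

**Lemma 1.3.** *Two diagrams that avoid $o$ and are ambient isotopic in $F$ have the same weight.*

*Proof.* Let $(\phi_t)$ be an isotopy taking $\Gamma$ to $\Gamma'$. By Lemma 1.2(3), we may compute the indices of their partial smoothings at any admissible point $y$ close to $o$. Choose $y$ off the paths followed by the crossings. Perform the smoothings in discs so small that their images under all the $\phi_t$ miss $y$.

For each partial smoothing $\Gamma_k$, the homotopies $\phi_t\circ\Gamma_k$ and $\phi_t\circ\Gamma$ coincide over a neighbourhood of $y$. They therefore have the same degree at $y$. By Lemma 1.2(2), the isotopy adds the same constant to all the indices. It thus preserves alternating sequences. ∎

We define the weight of a diagram through $o$ by first moving it off $o$.

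## 2. Study of real linear systems

We keep the notation of Theorem 2. Let $S$ be the unit sphere of $V$ for some Euclidean norm. For $f\in S$, write $C_f$ for its divisor and $\nu(f)=\nu(C_f)$, and put
$$Z_k=\{f\in S\mid\nu(f)=k\},\qquad k\in\mathbb N .$$
We first construct a locally constant odd sign on each $Z_k$. We then apply the Borsuk–Ulam theorem and compute the local degrees.

### 2.1 Families of constant depth

We use the following classical facts ([16]; see also [10, §II.2.6]). Let $(C_t)$ be a holomorphic family of curves on a smooth surface, with $C_0$ reduced. Let $z$ be a singular point of $C_0$ and $B_z$ a small ball around it. Write $d_z(t)$ for the sum of the $\delta$-invariants of $C_t$ in $B_z$.

- **Semicontinuity.** For small $t$, we have $d_z(t)\le d_z(0)$. If the base is a disc, $d_z(t)$ is constant for small $t\ne0$.
- **Simultaneous normalization (Teissier).** Suppose that the base is a disc and that $d_z$ is constant. Then, above $(z,0)$, the normalization of the total space is smooth over the disc, and its fibres are the normalizations of the curves $C_t$.

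**Lemma 2.1.** *The function $\nu$ is semialgebraic and upper semicontinuous on $S$.*

*Proof.* The non-reduced curves form a closed algebraic subset. On its complement, the number of singular points is bounded, and the $\delta$-invariant is a constructible function of the pair (curve, point). Lying on $F$ and being a solitary node are semialgebraic conditions. So $\nu$ is semialgebraic by the Tarski–Seidenberg theorem.

Let $C_f$ be reduced and $f'$ close to $f$. The singular points of $C_{f'}$ on $F$ are close to those of $C_f$. Near a solitary node of $C_f$, they are solitary nodes. Near any other singular point $z$, their $\delta$-invariants add up to at most that of $z$. Hence $\nu(f')\le\nu(f)$. ∎

The *loops* of a reduced real curve are the circles of the real part of its normalization that lie over $F$, together with their maps to $F$. If $y$ is admissible and $y\notin C$, we write $\operatorname{ind}_yC$ for their total index.

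**Lemma 2.2.** *Let $(f_t)_{t\in[0,1]}$ be a semialgebraic path in $Z_k$. There are a compact surface $U$ and a continuous map $A:U\to F$ with the following properties.*

1. *The restriction $A|_{\partial U}$ consists of the loops of $C_{f_0}$ and those of $C_{f_1}$.*
2. *Each component of $U$ is a cylinder, a disc or a sphere.*
3. *For almost every $y\in F$, we have $\deg_yA=1$ if and only if $f_0(y)$ and $f_1(y)$ have opposite signs in the line $\mathbb RL_y$.*

*Proof.* **Local construction.** We first build $U$ over a short interval on one side of a given parameter, which we call $0$. By Puiseux's theorem, we may reparametrize so that $f_t$ is analytic at $0$. It then extends to a small complex disc $\Delta$. Let $\mathcal Y\subset X\times\Delta$ be the family of the curves $C_t=C_{f_t}$.

Let $\Sigma$ be the set of singular points of $C_0$ on $F$ other than solitary nodes. For small real $t>0$,
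$$k=\nu(f_t)\le\sum_{z\in\Sigma}d_z(t)\le\sum_{z\in\Sigma}d_z(0)=k .$$
So each $d_z$ with $z\in\Sigma$ is constant on $\Delta$, after shrinking $\Delta$. By Teissier's theorem, the normalization $\widetilde{\mathcal Y}$ is smooth over $\Delta$ above $\Sigma\times\{0\}$, and it normalizes the fibres there. This is also true above the smooth points of $C_0$.

Remove from $F$ small open discs around the solitary nodes of $C_0$. Their boundaries do not meet $C_t$ for small $t$. Conjugation lifts to $\widetilde{\mathcal Y}$. Consider its fixed points that lie over the remaining part of $F$ and over $0\le t\le\varepsilon$. For small $\varepsilon$, they form a compact surface that submerses onto $[0,\varepsilon]$. By Ehresmann's theorem, this surface is a union of cylinders.

Near a solitary node, the Morse lemma with a parameter writes $C_t$ as $u^2+v^2=a(t)$, with $a$ analytic and $a(0)=0$. If $a(t)>0$ for small $t>0$, a small oval is born, and it sweeps out a disc. We add this disc to the surface. Otherwise this node contributes no loop. In all cases, the circles of our surface over each $t\in[0,\varepsilon]$ are exactly the loops of $C_t$.

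**Gluing.** This construction works for every sufficiently small $\varepsilon$, on both sides of every parameter. By compactness, $[0,1]$ can be subdivided into finitely many intervals of this kind. Glue the corresponding surfaces along the loops of the curves at the subdivision points. Each component of the result is a chain of cylinders, possibly closed off by discs. This proves (1) and (2).

**Degree.** The singular points on $F$ of all the curves $C_t$ form a semialgebraic set of dimension at most one. Take $y$ outside this set and outside the curves at the subdivision points. By Sard's theorem, we may also require $y$ to be a regular value of the projection to $F$ of the surface
$$\{(z,t)\mid z\in F\text{ is a smooth point of }C_t\},$$
over the interior of each interval. These conditions hold for almost every $y$.

The points of $A^{-1}(y)$ then correspond bijectively to the zeros of $t\mapsto f_t(y)$. These zeros are simple, and $A$ is a local homeomorphism at each of the corresponding points. This proves (3). ∎

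### 2.2 The sign of a section

Orient the line $\mathbb RL_o$.

**Proposition 2.1.** *For each $k\in\mathbb N$ there is a locally constant function $\sigma:Z_k\to\{\pm1\}$ such that $\sigma(-f)=-\sigma(f)$ and*
$$\sigma(f)=\operatorname{sign}f(o)\cdot(-1)^{\operatorname{ind}C_f}\qquad\text{whenever }f(o)\ne0 .\tag{$*$}$$

*Proof.* The set $Z_k$ is semialgebraic. It therefore has finitely many connected components, and each is connected by semialgebraic paths [1].

Let $f_0$ and $f_1$ lie in one component, and suppose that neither vanishes at $o$. Apply Lemma 2.2 to a path joining them. Choose an admissible point $y$ close to $o$ at which property (3) holds. Lemma 1.2 gives
$$\operatorname{ind}C_{f_0}+\operatorname{ind}C_{f_1}=\operatorname{ind}_yC_{f_0}+\operatorname{ind}_yC_{f_1}=\deg_yA .$$
The right side is $1$ exactly when $f_0(o)$ and $f_1(o)$ have opposite signs. So the expression $(*)$ takes the same value at $f_0$ and $f_1$.

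For any $f\in Z_k$, we can apply this with an admissible base point not on $C_f$. Since $f$ and $-f$ have the same divisor, they lie in different components of $Z_k$.

Now define $\sigma$ by $(*)$ on every component that contains a section not vanishing at $o$. The other components come in antipodal pairs. Give opposite signs to the two members of each pair. ∎

### 2.3 The sum of the weights

*Proof of Theorem 2(1).* We may assume $\delta\ge1$. For $0\le k<\delta$, the set $O_k=\{\nu\le k\}$ is open in $S$, and $Z_k$ is closed in $O_k$. By Tietze's theorem, $\sigma|_{Z_k}$ extends to a continuous function $s_k:O_k\to[-1,1]$. Replacing $s_k(f)$ by $(s_k(f)-s_k(-f))/2$, we may take $s_k$ odd.

Let $\rho_k$ be an even continuous function on $S$ that is positive on $O_k$ and zero elsewhere. Then $\Phi_k=\rho_ks_k$, extended by zero, is continuous and odd on $S$. It satisfies
$$\sigma\,\Phi_k>0\quad\text{on }Z_k .\tag{$**$}$$
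So the zero set of the odd map $\Phi=(\Phi_0,\dots,\Phi_{\delta-1}):S\to\mathbb R^\delta$ is exactly $\{\nu\ge\delta\}$. As $S$ has dimension $\delta$, this set is not empty, by the Borsuk–Ulam theorem. ∎

We now describe $S$ near a section $f$ whose curve is transverse. Let $z_1,\dots,z_\delta$ be its crossings, and let $\Gamma$ be the diagram formed by its loops. Trivialize $\mathbb RL$ near each $z_i$. A section $f'$ close to $f$ has a single critical point near $z_i$. Let $a_i(f')$ be the critical value.

The differential of $a_i$ at $f$ is evaluation at $z_i$. Since $f$ vanishes at the $z_i$, transversality shows that $a=(a_1,\dots,a_\delta)$ is a system of local coordinates on $S$ centred at $f$.

Let $\epsilon\in\{-1,0,1\}^\delta$ be the vector of signs of $a(f')$, and let $k(\epsilon)$ be its number of zeros. Then $\nu(f')=k(\epsilon)$. The crossing $z_i$ persists if $\epsilon_i=0$, and the two signs $\epsilon_i=\pm1$ give its two smoothings. Write $\Gamma_\epsilon$ for the resulting partial smoothing of $\Gamma$. The loops of $C_{f'}$ are homotopic to those of $\Gamma_\epsilon$ within a small neighbourhood of $\Gamma$, except for possible small ovals near the solitary nodes.

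**Lemma 2.3.** *If $C_f$ is transverse and $f(o)\neq0$, then $f$ is an isolated zero of $\Phi$, of local degree $m(C_f)$ modulo $2$.*

*Proof.* The zero is isolated because $k(\epsilon)<\delta$ for $\epsilon\ne0$. Near $f$, the sign of $f'(o)$ is constant, and the small ovals have index $0$. By $(*)$, the sign $\sigma(f')$ depends only on $\epsilon$, and equals
$$\sigma(\epsilon)=\operatorname{sign}f(o)\cdot(-1)^{\operatorname{ind}\Gamma_\epsilon}.$$
We use the same formula to define $\sigma(0)$.

Let $Q$ be the boundary of a small cube $[-r,r]^\delta$ in the coordinates $a$, with its barycentric triangulation. Its vertices are the points $r\epsilon$ with $\epsilon\ne0$. Its simplices are the chains of vertices obtained from one another by replacing entries with zeros. In particular, the vertices of a simplex have distinct values of $k(\epsilon)$.

Let $e_0,\dots,e_{\delta-1}$ be the standard basis of $\mathbb R^\delta$. Define a simplicial map $\Psi$ from $Q$ to the boundary of the cross-polytope $\operatorname{conv}(\pm e_k)$ by
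$$\Psi(r\epsilon)=\sigma(\epsilon)\,e_{k(\epsilon)} .$$

Take a point in the relative interior of a simplex, and let $r\epsilon$ be the vertex of this simplex with the fewest zeros. The point has sign vector $\epsilon$, so it lies in $Z_k$ with $k=k(\epsilon)$. At this point $\Psi_k$ has sign $\sigma(\epsilon)$ by construction, and so does $\Phi_k$ by $(**)$. Hence the linear homotopy from $\Phi|_Q$ to $\Psi$ never vanishes.

The local degree of $\Phi$ is therefore the parity of the number of top simplices that $\Psi$ maps onto any given facet. Choose the facet with vertices $(-1)^{\delta-k}\sigma(0)\,e_k$, for $0\le k<\delta$. The top simplices of $Q$ correspond bijectively to the smoothing sequences of $\Gamma$. Those mapped onto this facet are exactly the alternating ones. ∎

*Proof of Theorem 2(2).* The case $\delta=0$ is immediate. For $\delta\ge1$, the set $\{\nu\ge\delta\}$ is compact, and its points are isolated by the local description above. So it is finite.

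Move the metric and the point $o$ together by a small isotopy, so that $o$ lies on none of these finitely many curves. By Lemma 1.3, this does not change the weights.

The odd map $\Phi$ is a section of the sum of $\delta$ copies of the non-trivial line bundle over $\mathbb P(V)\cong\mathbb RP^\delta$. The top Stiefel–Whitney number of this bundle is $1$. It equals the sum of the local degrees at the zeros of the section, which by Lemma 2.3 is the sum of the weights. ∎

### 2.4 The lower bound

*Proof of Theorem 2(3).* Let $n$ be the number of transverse curves, and let $G=\{\nu\ge\delta-1\}$. This is a closed semialgebraic subset of $S$.

Some component of $G$ is stable under $f\mapsto-f$. Otherwise $G$ would carry a locally constant odd function with values $\pm1$. Extending it to an odd continuous function on $S$, and using this in place of $\Phi_{\delta-1}$, would give an odd map $S\to\mathbb R^\delta$ with no zero.

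The image of $G$ in $\mathbb P(V)$ therefore contains a semialgebraic loop that lifts to a path from some $f$ to $-f$. If this loop passes twice through a transverse curve, split it there into two loops. One of them has the same lifting property. We may thus assume that it passes at most once through each transverse curve, and that it starts at a curve of depth $\delta-1$.

Near a transverse curve, $G$ is the union of the coordinate axes. The lifted path is therefore made of paths in $Z_{\delta-1}$ and of at most $n$ short passages. Each passage arrives at a transverse curve along a half-axis and leaves along a half-axis. Fix a small disc $D\subset F$ whose closure is disjoint from the transverse curves. Take the passages so short that their sections have no zero on $D$.

To each path in $Z_{\delta-1}$, attach the surface of Lemma 2.2. Along a half-axis, exactly one crossing of a diagram $\Gamma$ is smoothed. The smoothed diagram is obtained from $\Gamma$ by surgery along a band mapped near that crossing. So the two are joined by a cobordism made of cylinders and one surface of Euler characteristic $-1$. We fill in any small ovals by discs. All these pieces map into $F\setminus D$.

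Glue everything, using $C_f=C_{-f}$ to close up. We obtain a closed surface $U$ with a map to $F$. Its degree at a generic point of $D$ is $1$, by Lemma 2.2(3), because the path goes from $f$ to $-f$.

The surface $U$ is glued along circles from pieces of non-negative Euler characteristic and at most $2n$ pieces of Euler characteristic $-1$. Each of its components therefore has Euler characteristic at least $-2n$. Lemma 1.1 gives $-2n\le\chi(F)$. ∎

## 3. Study of real K3 surfaces

### 3.1 Complex curves through generic points

Let $(X,L)$ be a complex K3 surface with a primitive ample line bundle, and let $L^2=2h-2$. Then $h^0(L)=h+1$, and the curves of $|L|$ have arithmetic genus $h$. We use the following facts (see [7, 4]).

- **(a)** If $\operatorname{Pic}X=\mathbb ZL$, every curve of $|L|$ is reduced and irreducible. Its geometric genus is $h$ minus the sum of its $\delta$-invariants.
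- **(b)** The irreducible curves of geometric genus $g$ in $|L|$ form a variety of pure dimension $g$. The nodal ones form a smooth open subset. Its tangent space at $C_f$ is the space of sections of $L$ that vanish at the nodes, modulo $f$.
- **(c)** (Chen [3], [4, Corollary 1.2].) If $(X,L)$ is general, then for every $0\le g\le h$ the general member of each component of this variety is nodal.

We call a real polarized K3 surface *general* if its complex Picard group is $\mathbb ZL$ and the conclusion of (c) holds. This excludes countably many proper analytic subsets of the deformation space. The real points of that space form a totally real submanifold of maximal dimension. General real surfaces are therefore dense in every real deformation class, as noted in [14].

**Lemma 3.1.** *Let $(X,L)$ be general, and put $\delta=h-g$. For $\underline x$ in a non-empty Zariski open subset of $\operatorname{Sym}^gX$, the following hold.*

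1. *The space $W$ of sections of $L$ that vanish on $\underline x$ has dimension $\delta+1$.*
2. *Every curve of $\mathbb P(W)$ of geometric genus at most $g$ has exactly $\delta$ nodes and no other singularity.*
3. *For each such curve, evaluation at the nodes maps $W$ onto a space of dimension $\delta$.*

*Proof.* General points impose independent conditions, which gives (1). By (b) and (c), the curves of genus less than $g$ and the non-nodal curves of genus $g$ form a family of dimension less than $g$. The $g$-tuples of points lying on one of them form a set of dimension less than $2g$. This gives (2). By the same count, we may assume that no point of $\underline x$ is a node of one of the curves in (2).

Let $N$ be the variety of nodal curves of genus $g$ with $g$ marked smooth points. It is smooth of dimension $2g$. By generic smoothness, the evaluation map $N\to X^g$ is étale at every point above a general $\underline x$.

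Let $C_f$ be a curve as in (2), and let $s\in W$ vanish at its nodes. By (b), the section $s$ defines a first-order deformation in $N$ that fixes the marked points. This deformation must be zero, so $s\in\mathbb Cf$. The kernel of evaluation at the nodes thus has dimension one, and (3) follows from (1). ∎

We call a real configuration *generic* if it belongs to this open set. For each number of conjugate pairs, the generic configurations are open and dense among the real ones.

### 3.2 Proofs of the main statements

*Proof of Theorem 1.* Put $\delta=h-g$. Since $\underline x$ is stable under conjugation, the space $W$ of Lemma 3.1 is the complexification of its subspace $V$ of real sections. So $\dim V=\delta+1$.

Let $C\in\mathbb P(V)$ have depth at least $\delta$. By (a), its geometric genus is at most $g$. By Lemma 3.1, it has exactly $\delta$ nodes and no other singularity. As $\nu(C)\ge\delta$, all these nodes are crossings on $F$. Evaluation at the nodes is onto over $\mathbb C$, and hence over $\mathbb R$. So $C$ is transverse and belongs to $\mathcal C(\underline x)$.

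Conversely, every curve of $\mathcal C(\underline x)$ has depth $\delta$. Parts (2) and (3) of Theorem 2 now give the result, since $\chi(F)=2-2p$. ∎

*Proof of Corollary 1.* Suppose first that the complex Picard group is $\mathbb ZL$. The real sections that vanish on the configuration contain a subspace of dimension $h-g+1$. Theorem 2(1) provides a curve of depth at least $h-g$ in the corresponding linear system. By (a), this curve is irreducible of geometric genus at most $g$.

In general, take real deformations $(X_j,L_j)$ converging to $(X,L)$, with Picard group $\mathbb ZL_j$. Their real parts are diffeomorphic to $\mathbb RX$. Choose real configurations on them that converge to the given one. The first case gives real curves $C_j\in|L_j|$ of geometric genus at most $g$ through these configurations.

By Gromov compactness, a subsequence of their normalizations converges to a stable map of arithmetic genus at most $g$. Its image cycle is the limit of the $C_j$. It is therefore a real curve of $|L|$ containing the configuration. Each irreducible component of this curve is dominated by a component of the domain, and distinct components are dominated by distinct ones. So their geometric genera add up to at most $g$. ∎

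### 3.3 Examples

The first two examples show that Theorem 1 follows neither from parity nor from Welschinger's signs. The last two show that its hypothesis is needed.

**Example 3.1 (parity).** By Bryan and Leung [2], the number of complex curves in Theorem 1 is the coefficient of $q^{h-g}$ in
$$\Big(\sum_{k\ge1}k\,\sigma_1(k)\,q^{k-1}\Big)^{g}\prod_{j\ge1}(1-q^j)^{-24},$$
where $\sigma_1(k)$ is the sum of the divisors of $k$. The integer $k\sigma_1(k)$ is odd only when $k$ is an odd square, and then $8\mid k-1$. Also $(1-q^j)^{24}\equiv(1-q^{8j})^3\pmod 2$. Modulo $2$, the series therefore involves only powers of $q^8$. The complex count is even whenever $8\nmid h-g$.

**Example 3.2 (Welschinger's sum).** Let $X$ be a general real quartic with a component of genus at least two. Take $g=2$, with both points real. The line through them meets $\mathbb RX$ in $r=2$ or $r=4$ points. Both values occur, as one sees by perturbing an asymptotic line at a general saddle point.

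Compute the Euler characteristic of $\mathbb RX$ blown up at these $r$ points, using the pencil of planes through the line. This gives
$$\#\{\text{curves with a crossing}\}-\#\{\text{curves with a solitary node}\}=r-\chi(\mathbb RX).$$
Welschinger's sum thus depends on the two points, whereas the sum of the weights is always $1$.

**Example 3.3 (a sphere).** Let $X$ be a general small real perturbation of the double plane $w^2=z^6-x^6-y^6$, so that $h=2$. Its real part is a sphere lying over a disc. Every real line through a real point close to the centre of the disc meets the boundary oval transversally.

A real line tangent to the sextic at a non-real point is a bitangent, and a generic point lies on no bitangent. So no real curve of genus at most $1$ in $|L|$ passes through a generic real point above a neighbourhood of the centre.

**Example 3.4 (a torus).** Let $X$ be a general small real perturbation of the quartic
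$$(x^2+y^2+z^2+3w^2)^2=16\,(x^2+y^2)\,w^2 .$$
Its real part is close to a torus of revolution. A generic real line $\ell$ close to the axis meets $X$ in two conjugate pairs, and every real plane containing $\ell$ is transverse to $\mathbb RX$.

Take one of these pairs as the configuration. A singular real plane section through it has only non-real singular points. It thus has at least two of them, and its genus is at most $1$. Lemma 3.1 excludes this. So no real curve of genus $2$ in $|L|$ passes through this pair.
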